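# Quasi-periodic solutions of the generalized KdV equation by a triangular recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Li and Xu proved local existence and uniqueness for the generalized KdV equation with quasi-periodic data whose Fourier coefficients decay exponentially. We prove their theorem, with their bound and on a longer time interval, by a short calculus argument. Assigning the order $|n|+1$ to the $n$-th Fourier mode of the data turns the equation into a triangular sequence of linear equations for trigonometric polynomials. One differential inequality for finite sums shows that these polynomials can be summed. The proof needs no trees, no space-time function space and no fixed point theorem.

## 1. The theorem

Fix integers $p\ge 2$ and $\nu\ge1$, and a rationally independent vector $\omega\in\mathbb R^\nu$. For $n\in\mathbb Z^\nu$ put $e_n(x)=e^{i(n\cdot\omega)x}$ and, as in [2], $|n|=\sum_j|n_j|$. The norm $|\omega|$ may be any norm for which $|n\cdot\omega|\le|n||\omega|$. Functions may be complex valued. We study

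$$
\partial_tu+\partial_x^3u+u^{p-1}\partial_xu=0,\qquad u(0)=\sum_{n\in\mathbb Z^\nu}a(n)e_n. \tag{1}
$$

For $u=\sum_n c(t,n)e_n$, the integral form of (1) is

$$
c(t,n)=e^{i(n\cdot\omega)^3t}a(n)-\frac{i\,n\cdot\omega}{p}\int_0^te^{i(n\cdot\omega)^3(t-s)}\sum_{n_1+\dots+n_p=n}\ \prod_{j=1}^pc(s,n_j)\,ds. \tag{2}
$$

**Theorem.**

**(A) Existence and convergence.** *Suppose that $|a(n)|\le\mathcal A^{1/(p-1)}e^{-\kappa|n|}$ for all $n$, where $\mathcal A>0$ and $0<\kappa\le1$. Put*

$$
B=2(6/\kappa)^\nu\mathcal A^{1/(p-1)},\qquad T=\frac{\kappa}{10\,|\omega|\,B^{p-1}}.
$$

*Then (1) has a classical solution $u=\sum_nc(t,n)e_n$ on $[0,T]\times\mathbb R$. Its coefficients satisfy (2) and*

$$
\sum_ne^{\kappa|n|/2}|c(t,n)|\le B\qquad(0\le t\le T). \tag{3}
$$

*The Fourier series of $\partial_tu$, of $u^{p-1}\partial_xu$ and of $\partial_x^ku$ for each $k\ge0$ converge absolutely and uniformly on $[0,T]\times\mathbb R$.*

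**(B) Uniqueness.** *Let $c$ and $b$ solve (2) on an interval $[0,\tau)$ with the same data. Suppose that $|c(t,n)|,|b(t,n)|\le Ce^{-r|n|}$ there, for some $C,r>0$. Then $c=b$ on all of $[0,\tau)$.*

This contains the three main results of Damanik, Li and Xu [2, Theorems 0.1, 0.2 and 0.4]. Our $B$ is their constant $\Box$, and (3) implies their bound $|c(t,n)|\le Be^{-\kappa|n|/2}$. Their existence time is

$$
t_0=\min\left\{\frac{\kappa^{(p-1)\nu+1}}{2^{p+1}6^{(p-1)\nu+1}\mathcal A|\omega|},\ \frac{\kappa^{(p-1)\nu+1}}{2(p-1)e\,B^{p-1}12^{(p-1)\nu+1}|\omega|}\right\}.
$$

Comparing $T$ with the second entry gives

$$
T/t_0\ \ge\ \tfrac{12e}{5}(p-1)(12/\kappa)^{(p-1)\nu}>1.
$$

Their uniqueness theorem also defines solutions by (2), and it asserts (B) on an initial subinterval of $[0,\tau)$.

## 2. Earlier proofs and what is new

Damanik and Goldstein [1] proved the case $p=2$, and Damanik, Li and Xu [2] proved the general case. Both papers expand the Picard iterates over trees and estimate sums of factorials of multi-indices. A second combinatorial argument shows that the iterates converge.

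The simplest earlier proof that I know is due to Papenburg [3]. He recovers the results of [1, 2] without explicit constants, by a contraction in the space $X$ with norm

$$
\sum_n\sup_{|t|\le T}e^{(k-\gamma|t|)|n|}|c(t,n)|.
$$

He also treats other equations and proves Lipschitz dependence on the data, which is not part of the theorem above. Tsugawa [4], Zhao [5] and Schippa [6] treat rougher data with heavier tools. Their main theorems do not assert exponential decay.

**What is new is the proof.** We arrange the equation so that each unknown is given by an explicit formula in terms of the previous ones. There is then no fixed point to find, and the existence proof never has to estimate the difference of two approximations. The table shows what this removes from Papenburg's argument.

| Task | Papenburg [3] | This paper |
|---|---|---|
| Setting | The space-time space $X$, its completeness and its algebra property | Trigonometric polynomials, with the $\ell^1$ norm at a fixed time |
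| Bound | A Duhamel estimate in $X$ and an invariant ball | Inequality (9) for finite sums |
| Convergence | A difference estimate and Banach's fixed point theorem | Immediate from the bound |
| Uniqueness | An embedding lemma, contraction on two further balls, and a bootstrap | Gronwall's inequality in $\ell^1$ |

The longer existence time is a by-product. Tracking the constants in [3] would give a time of the same order.

The ingredients have classical sources.

- Treating high Fourier modes as terms of high order is a device of Hamiltonian perturbation theory that goes back to Poincaré; see [7].
- Triangular recursions are familiar for evolution equations whose data have Fourier support in a half-space [8, 9]. Our grading gives the same structure with no restriction on the support.
- Paying for a derivative with a shrinking radius of analyticity is the Cauchy–Kovalevskaya mechanism, used for example in [10] and [3].
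- The uniqueness argument is a standard cutoff argument in the style of Osgood and Yudovich.

No result from these works is used below.

## 3. Proof of existence

For an absolutely convergent series $f=\sum_n\hat f(n)e_n$, put $\|f\|=\sum_n|\hat f(n)|$. Let $\mathcal P_m$ be the finite-dimensional span of the $e_n$ with $|n|\le m$. Since $e_ne_{n'}=e_{n+n'}$, we have $\mathcal P_j\mathcal P_k\subset\mathcal P_{j+k}$, and

$$
\sup|f|\le\|f\|,\qquad\|fg\|\le\|f\|\,\|g\|,\qquad\|\partial_xf\|\le m|\omega|\,\|f\|\ \text{ if }f\in\mathcal P_m. \tag{4}
$$

### Step 1. The recursion

Split the data into the pieces

$$
a_m=\sum_{|n|=m-1}a(n)e_n\in\mathcal P_m,\qquad m=1,2,\dots
$$

Put $\rho=3\kappa/5$. Since $\sum_{j\in\mathbb Z}e^{-\delta|j|}\le1+2/\delta$ for $\delta>0$, and $e^{3/5}<2$,

$$
\sum_{m\ge1}e^{\rho m}\|a_m\|\le e^{\rho}\mathcal A^{\frac1{p-1}}\sum_ne^{-2\kappa|n|/5}\le2\mathcal A^{\frac1{p-1}}(1+5/\kappa)^\nu\le B. \tag{5}
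$$

We look for a solution $u=u_1+u_2+\cdots$, where

$$
(\partial_t+\partial_x^3)u_m=-f_m,\qquad u_m(0)=a_m,\qquad f_m=\sum_{m_1+\dots+m_p=m}u_{m_1}\cdots u_{m_{p-1}}\,\partial_xu_{m_p}. \tag{6}
$$

All indices $m_j$ are at least $1$, and an empty sum is zero. Since $p\ge2$, the term $f_m$ involves only $u_1,\dots,u_{m-1}$. By induction $f_m(t)\in\mathcal P_m$, and (6) has the smooth solution $u_m:[0,\infty)\to\mathcal P_m$ given by

$$
\hat u_m(t,n)=e^{i(n\cdot\omega)^3t}\,\hat a_m(n)-\int_0^te^{i(n\cdot\omega)^3(t-s)}\hat f_m(s,n)\,ds. \tag{7}
$$

### Step 2. The estimate

By (7),

$$
\|u_m(t)\|\le y_m(t):=\|a_m\|+\int_0^t\|f_m(s)\|\,ds.
$$

Put $\lambda=|\omega|B^{p-1}$ and $z_m(t)=e^{(\rho-\lambda t)m}y_m(t)\ge0$. The function $y_m$ is $C^1$ with $y_m'=\|f_m\|$, so (4) gives

$$
z_m'\le-\lambda m\,z_m+|\omega|\sum_{m_1+\dots+m_p=m}z_{m_1}\cdots z_{m_{p-1}}\cdot m_pz_{m_p}. \tag{8}
$$

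Let $S_N=z_1+\dots+z_N$, with $S_0=0$. Sum (8) over $m\le N$. Every index $m_j$ that occurs is at most $N-1$, so

$$
S_N'\le\bigl(|\omega|S_{N-1}^{\,p-1}-\lambda\bigr)\sum_{m=1}^Nm\,z_m. \tag{9}
$$

If $S_{N-1}\le B$ on $[0,\infty)$, the right side of (9) is nonpositive. Then $S_N(t)\le S_N(0)\le B$ by (5). By induction, $S_N\le B$ on $[0,\infty)$ for every $N$.

For $t\le T$ we have $\rho-\lambda t\ge3\kappa/5-\kappa/10=\kappa/2$. Therefore

$$
\sum_{m\ge1}e^{\kappa m/2}\|u_m(t)\|\le B\qquad(0\le t\le T). \tag{10}
$$

### Step 3. Summation

Put $u=\sum_mu_m$ and $c(t,n)=\sum_m\hat u_m(t,n)$. Since $u_m(t)\in\mathcal P_m$, (10) implies (3).

The sum defining $f_m$ has at most $m^{p-1}$ terms. Hence (4) and (10) give, on $[0,T]$,

$$
\|\partial_x^ku_m\|\le(m|\omega|)^kBe^{-\kappa m/2},\qquad
\|f_m\|\le m^p|\omega|B^pe^{-\kappa m/2},
$$

and $\|\partial_tu_m\|\le\|\partial_x^3u_m\|+\|f_m\|$ by (6). These bounds are summable in $m$. By the Weierstrass test, $u$ may be differentiated term by term, once in $t$ or any number of times in $x$, and these derivatives are continuous.

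Multiplying absolutely convergent series gives

$$
\sum_mf_m=u^{p-1}\partial_xu=\tfrac1p\,\partial_x(u^p).
$$

Summing (6) over $m$ therefore gives (1), and summing (7) gives (2).

Finally, modes with $|n|>N$ occur only in the terms with $m>N$. So the same summable bounds show that the Fourier series listed in (A) converge absolutely and uniformly. This proves (A). $\blacksquare$

## 4. Proof of uniqueness

Let $u$ and $v$ have the coefficients $c$ and $b$, and put

$$
d(t)=\|u(t)-v(t)\|,\qquad K=C\sum_ne^{-r|n|/2},\qquad L=|\omega|K^{p-1}.
$$

By (2) each coefficient is continuous in $t$, so the decay bound makes $d$ continuous. Since $\|u\|,\|v\|\le K$, factoring $u^p-v^p$ gives $\|u^p-v^p\|\le pK^{p-1}d$.

Fix $N\ge1$. Use the decay bound for the modes with $|n|>N$, and subtract the two equations (2) for the modes with $|n|\le N$. This gives

$$
d(t)\le2Ke^{-rN/2}+NL\int_0^td(s)\,ds.
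$$

Suppose that $d=0$ on $[0,\sigma]$, as is true for $\sigma=0$. Gronwall's inequality yields

$$
d(t)\le2K\exp\bigl(N\,[L(t-\sigma)-r/2]\bigr)\qquad(\sigma\le t<\tau).
$$

Letting $N\to\infty$ shows that $d(t)=0$ for all $t<\tau$ with $t\le\sigma+r/(4L)$. The step $r/(4L)$ does not depend on $\sigma$, so repeating it gives $d=0$ on $[0,\tau)$. This proves (B). $\blacksquare$

## 5. Remarks

**Why Step 2 works.** The finite sum $Y(t,\theta)=\sum_{m\le N}y_m(t)e^{\theta m}$ satisfies $\partial_tY\le|\omega|Y^{p-1}\partial_\theta Y$. It is thus a subsolution of an inviscid Burgers equation. The line $\theta=\rho-\lambda t$ is a characteristic of that equation for the value $B$.

**Other decay rates.** The data enter only through (5). Let $\rho>0$ be any number for which $M=e^\rho\sum_ne^{\rho|n|}|a(n)|$ is finite and nonzero. The same proof, with $M$ in place of $B$, gives a solution for $0\le t<\rho/(|\omega|M^{p-1})$ that satisfies

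$$
\sum_ne^{(\rho-|\omega|M^{p-1}t)|n|}|c(t,n)|\le M.
$$

**Sums of powers.** The authors of [2] note that their bookkeeping breaks down when several powers of $u$ are present, a case that [3] covers. For a nonlinearity $\sum_{q=2}^pg_qu^{q-1}\partial_xu$, let $f_m$ be the corresponding linear combination of the sums in (6). The proofs then apply as written, with

$$
\lambda=|\omega|\sum_q|g_q|B^{q-1},\qquad T=\frac{\kappa}{10\lambda},\qquad L=|\omega|\sum_q|g_q|K^{q-1}.
$$
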